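\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Hom}{Hom}

\title{Quasilinear compactifications via the multiplication map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schock proved that quasilinear subvarieties of tori are sch\"on, and that each of their tropical compactifications has
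the Chow ring of the ambient toric variety, however singular the latter may be. We give a short proof of these results.
The main observation is that the multiplication map of a quasilinear compactification induces an isomorphism on Chow
groups after every base change. This follows from the localization sequence, and it formally implies the statement on
Chow rings. Neither Poincar\'e duality for fans nor weak factorization is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a torus $T \cong (\bC^*)^n$ and a closed subvariety $Y \subset T$ of dimension $d$. The closure $\oY$ of $Y$ in a
toric variety $X(\Sigma) \supset T$ comes with a multiplication map
\[
  m : \oY \times T \to X(\Sigma).
\]
Following Tevelev \cite{Tev}, one calls $\oY$ a \emph{tropical compactification} when it is proper and $m$ is
faithfully flat. Its \emph{strata} are the scheme-theoretic intersections $Y_\sigma = \oY \cap O(\sigma)$ with the torus
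orbits. If $Y$ has a tropical compactification for which $m$ is smooth, then $Y$ is \emph{sch\"on}.

Schock \cite{Sch} calls $Y$ \emph{quasilinear} when its tropicalization can be built from linear spaces by tropical
modifications whose centers are built in the same way (Definition~\ref{def:qlin}). Examples include complements of
hyperplane arrangements and the moduli spaces of six lines in $\bP^2$ and of marked cubic surfaces. The purpose of this
article is to give a simpler proof of his two main results, \cite[Theorems 1.1 and 1.2]{Sch}.

\begin{theorem}[Corollary~\ref{cor:vars}, Theorem~\ref{thm:strata}] \label{thm:main1}
Let $Y \subset T$ be quasilinear.
\begin{enumerate}
  \item $Y$ is irreducible, smooth, rational, Chow-free, and linearly stratified.
  \item In any tropical compactification of $Y$, the strata are quasilinear varieties and $m$ is smooth. In particular,
    $Y$ is sch\"on.
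\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:rings}] \label{thm:main2}
For any tropical compactification $i : \oY \hookrightarrow X(\Sigma)$ of a quasilinear variety,
\[
  i^* : A^*(X(\Sigma)) \to A^*(\oY)
\]
is an isomorphism of graded rings. When $X(\Sigma)$ is nonsingular, so is $\oY$, and the cycle class map
$A^*(\oY) \to H^*(\oY)$ is an isomorphism.
\end{theorem}

Here $A^*$ is the operational Chow ring, coefficients are integral, and $\Sigma$ need not be simplicial. We deduce the
first assertion of Theorem~\ref{thm:main2} from the following statement, which is better suited to induction.

\begin{theorem}[Theorem~\ref{thm:groups}] \label{thm:main3}
In the situation of Theorem~\ref{thm:main2}, flat pullback along any base change of $m$ is an isomorphism of Chow
groups.
\end{theorem}

The idea is as follows. Each fiber of $m$ is an open subset of affine space, which makes the pullback surjective. The
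fiber is moreover obtained by deleting principal divisors which are themselves open in affine spaces, so a kernel can
only come from the equations of these divisors. But the equations restrict to characters of $T$. They therefore extend
to units on the whole family, and impose no relations.

\subsection{Relation to earlier work}

For wonderful compactifications of hyperplane complements, Theorem~\ref{thm:main2} goes back to De Concini--Procesi
\cite{DP} and Feichtner--Yuzvinsky \cite{FY}. Gross \cite{Gro} treated linear varieties with arbitrary unimodular fans.
Aksnes, Amini, Piquerez, and Shaw \cite{AAPS} characterize a related property of rational cohomology for unimodular
fans; for quasilinear varieties they rely on \cite{Sch}.

The proof of Theorem~\ref{thm:main2} in \cite{Sch} rests on Poincar\'e duality for quasilinear fans, in the spirit of
Amini and Piquerez \cite{AP}. Duality is carried through tropical modifications using the presentation of toric Chow
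rings and Kimura's descent theorem, and through changes of fan structure using weak factorization. It is then compared
with Totaro's duality theorem \cite{Tot} on $\oY$. All of this is replaced here by Lemma~\ref{lem:product},
Theorem~\ref{thm:groups}, and Lemma~\ref{lem:formal}, which work with the given fan $\Sigma$ and never refine it. As we
have no need for Poincar\'e duality for fans, we do not reprove it.

The technique of controlling relations among cycles by the first higher Chow groups of strata is borrowed. Totaro
\cite{Tot} used it for his K\"unneth formula. Closest to our argument, Bae and Schmitt \cite{BS} used it to recover the
relations among the boundary strata of $\overline{M}_{0,n}$. What we add is to apply it to all base changes of $m$, so
that no relation has to be computed and singularities play no role.

For Theorem~\ref{thm:main1} we keep Schock's plan of projecting to a smaller torus and recognizing $Y$ as the complement
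of a divisor. We shorten it by reading off what is needed from the two initial degenerations in the direction of the
projection. This removes the theory of irreducible fans and the appeal to a theorem on tropicalizations of graphs.

\subsection{Outline}

Section~\ref{sec:prelim} lists the standard facts on tropicalization that we use. Sections~\ref{sec:fans}
and~\ref{sec:vars} treat quasilinear fans and varieties. In Section~\ref{sec:comps} we describe the fibers of $m$ and
then prove Theorems~\ref{thm:main3} and~\ref{thm:main2}. No result of \cite{Sch} is assumed.

\section{Tropical preliminaries} \label{sec:prelim}

\subsection{Notation}

Schemes are separated and of finite type over $\bC$. Varieties are reduced and pure-dimensional, but are not assumed
irreducible. We write $N$ and $M$ for the lattices of one-parameter subgroups $s \mapsto s^w$ and characters $\chi^u$ of
$T$.

\subsection{Fan cycles}

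A \emph{fan cycle} in $N_\bR$ is a pure-dimensional rational fan, possibly empty, with positive integer weights on its
maximal cones that satisfy the balancing condition, taken up to refinement. It is \emph{reduced} if every weight is $1$,
and we then identify it with its support. Put $N_\cF = N \cap \operatorname{span}(\cF)$. Fan cycles
$\cF \subset N_\bR$ and $\cF' \subset N'_\bR$ are \emph{isomorphic} if they correspond under an isomorphism
$N_\cF \cong N'_{\cF'}$.

From a fan cycle $\cF$ one forms the product $\cF \times \bR$; the \emph{local cycle} $\cF^w$ at $w \in N$, which agrees
with $\cF - w$ near the origin; and the quotient $\cF/L$ by a rational subspace $L$ under which $\cF$ is
translation-invariant. These are fan cycles with the inherited weights, so they are reduced if $\cF$ is.

\subsection{Tropicalization}

Let $Z \subset T$ be a closed subscheme of pure dimension $d$, and let $w \in N$. The \emph{$w$-degeneration} of $Z$ is
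the unique closed subscheme of $\bA^1 \times T$ which is flat over $\bA^1$ and equals $\{(s,t) \mid s^w t \in Z\}$ over
$s \neq 0$. Its fiber $\init_w Z$ over $s=0$ is empty or of pure dimension $d$. The ideal of $\init_w Z$ is generated by
the parts of lowest $w$-weight of the elements of the ideal of $Z$.

The tropicalization $\trop(Z)$ is a $d$-dimensional fan cycle, nonempty if $Z$ is. We use the following properties; see
\cite[Section 13]{Gub}, and \cite[Theorem 1.1 and Remark 1.2]{ST} for (T3).
\begin{itemize}
  \item[(T1)] $\trop(Z)$ is an additive function of the fundamental cycle $[Z]$, and is unchanged by translating $Z$.
    One has $\trop(T) = N_\bR$ and $\trop(Z \times \bC^*) = \trop(Z) \times \bR$.
  \item[(T2)] $\trop(\init_w Z) = \trop(Z)^w$ as fan cycles. In particular, $\init_w Z$ is nonempty exactly when
    $w \in \trop(Z)$.
  \item[(T3)] Let $Z$ be an irreducible variety, and $Z'$ the closure of its image under a homomorphism of tori with
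    associated linear map $p$. Then $\trop(Z') = p(\trop(Z))$ as sets. If $Z \to Z'$ is generically finite of degree
    $\delta$, then $p_* \trop(Z) = \delta \trop(Z')$.
\end{itemize}
The pushforward $p_*$ discards the maximal cones on which $p$ is not injective. It adds up the images of the others,
multiplying each weight by the index of the image lattice.

\section{Quasilinear fans} \label{sec:fans}

Let $\cD \subset \cG$ be reduced fan cycles in $N_\bR$, with $\cD$ empty or of codimension one in $\cG$. A reduced fan
cycle $\cF$ in $N_\bR \times \bR$ is a \emph{tropical modification of $\cG$ along $\cD$} if
\begin{equation} \label{eq:mod}
  \cF = \{(x,\varphi(x)) \mid x \in \cG\} \cup \{(x,h) \mid x \in \cD,\ h \geq \varphi(x)\}
\end{equation}
for some function $\varphi : \cG \to \bR$ which is integral linear on the cones of some fan structure. This is the usual
notion, since the balancing condition for $\cF$ says precisely that $\cD$ is the divisor of $\varphi$.

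\begin{definition}[\cite{Sch}] \label{def:qlin}
The \emph{quasilinear} fan cycles are the reduced fan cycles generated by the following rules.
\begin{itemize}
  \item[(Q1)] $N_\bR$ is quasilinear, for every lattice $N$.
  \item[(Q2)] A fan cycle isomorphic to a quasilinear one is quasilinear.
  \item[(Q3)] If $\cG$ is quasilinear and $\cD$ is quasilinear or empty, then a tropical modification of $\cG$ along
    $\cD$ is quasilinear.
\end{itemize}
A closed subvariety $Y \subset T$ is \emph{quasilinear} if $\trop(Y)$ is.
\end{definition}

One obtains the same varieties if $\cD = \emptyset$ is disallowed; see Remark~\ref{rmk:degenerate}. The description of
local cycles in the next proof is that of \cite[Proposition 5.2]{AP}.

\begin{lemma} \label{lem:fans}
If $\cF$ is quasilinear, then so are
\begin{enumerate}
  \item $\cF \times \bR$,
  \item $\cF^w$, for each lattice point $w \in \cF$, and
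  \item $\cF/L$, for each rational subspace $L$ with $\cF + L = \cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the three parts in turn, each by induction on the construction of $\cF$. The operations take linear spaces to
linear spaces and respect isomorphisms, so we may suppose that $\cF$ arises from (Q3) and is given by \eqref{eq:mod}.

(1) Up to the order of the coordinates, $\cF \times \bR$ is a modification of $\cG \times \bR$ along $\cD \times \bR$.

(2) Write $w = (v,h)$. If $h > \varphi(v)$, then $\cF^w = \cD^v \times \bR$, which is quasilinear by induction and (1).
If $h = \varphi(v)$, then $\cF^w$ is the modification of $\cG^v$ along $\cD^v$ given by the function that equals
$\varphi(v+x) - \varphi(v)$ for small $x$.

(3) One recovers $\cG$ as the projection of $\cF$, the value $\varphi(x)$ as the least height in the fiber over $x$, and
$\cD$ as the locus of infinite fibers. So for $(v,h) \in L$, translation by $v$ preserves $\cG$ and $\cD$, and
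$\varphi(x+v) = \varphi(x) + h$. Taking $x=0$ shows that $L$ is the graph of $\varphi$ over a rational subspace
$L' \subset N_\bR$. Thus $\varphi|_{L'}$ is integral linear, and it extends to some $u \in M$. After the change of
coordinates $(x,h) \mapsto (x,h-u(x))$, we have $L = L' \times 0$ and $\varphi$ is $L'$-invariant. Then $\cF/L$ is a
modification of $\cG/L'$ along $\cD/L'$.
\end{proof}

\section{Quasilinear varieties} \label{sec:vars}

An irreducible variety $Y$ is \emph{Chow-free} if $A_*(Y) = \bZ \cdot [Y]$. The class of \emph{linearly stratified}
varieties is generated from the affine spaces by two rules: for a closed member $Z$ of the class inside a variety $Y$,
if either $Y$ or $Y \setminus Z$ is a member, then so is the other. The following notion records all that we need to
know about a quasilinear variety.

\begin{definition}
A \emph{deletion sequence} for a $d$-dimensional closed subvariety $Y \subset T$ is a chain of open sets
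\[
  \bA^d = U_0 \supset U_1 \supset \cdots \supset U_\ell \cong Y, \qquad U_a = U_{a-1} \setminus D_a,
\]
where $D_a$ is the zero scheme of a function $f_a \in \cO(U_{a-1})$, such that
\begin{enumerate}
  \item each $D_a$ is linearly stratified and isomorphic to a nonempty open subset of $\bA^{d-1}$, and
  \item each $f_a|_Y$ is the restriction of a character of $T$.
\end{enumerate}
\end{definition}

A variety with a deletion sequence is evidently linearly stratified and open in $\bA^d$.

\begin{theorem} \label{thm:deletion}
Let $Y_1,\dots,Y_r$ be irreducible $d$-dimensional closed subvarieties of a torus, with repetitions allowed. If
$\cF = \sum_i \trop(Y_i)$ is quasilinear, then $r=1$ and $Y_1$ has a deletion sequence.
\end{theorem}

\begin{proof}
We use induction on the construction of $\cF$.

(Q1) Each $Y_i$ is the whole torus, so $r$ is the weight of $\cF$, namely $1$. To get a deletion sequence, remove the
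coordinate hyperplanes from $\bA^d$ one at a time.

(Q2) Suppose that $\cF \subset N_\bR$ is isomorphic to a cycle $\cF' \subset N'_\bR$ for which the theorem holds. If
$u \in M$ vanishes on $\cF$, then $\chi^u$ is constant on each $Y_i$ by (T3). Hence each $Y_i$ has a translate inside
the subtorus $N_\cF \otimes \bC^*$, which we identify with the subtorus $N'_{\cF'} \otimes \bC^*$ of
$N' \otimes \bC^*$. There the tropicalizations of the translates add up to $\cF'$. So $r=1$, and the translate of $Y_1$
has a deletion sequence. After rescaling the $f_a$ it is one for $Y_1$, because characters of a subtorus extend to the
torus, and translation multiplies a character by a constant.

(Q3) Let $\cF$ be as in \eqref{eq:mod}, so that $Y_i \subset T \times \bC^*$. Let $z$ be the coordinate on $\bC^*$, let
$Y_i' \subset T$ be the closure of the projection of $Y_i$, and put $e = (0,1) \in N \times \bZ$. With $p$ the
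projection to $N_\bR$, we read off from \eqref{eq:mod} that
\[
  -e \notin \cF, \qquad p_*\cF = \cG, \qquad \cF^e = \cD \times \bR.
\]
We use these three facts in order.

First, $\init_{-e} Y_i = \emptyset$ by (T2). The ideal of $\init_{-e} Y_i$ is generated by the leading coefficients,
with respect to $z$, of the Laurent polynomials vanishing on $Y_i$. Together with $0$ these coefficients form an ideal
of $\cO(T)$, so one of them is $1$. In other words, $z|_{Y_i}$ is integral over $\cO(Y_i')$. In particular,
$Y_i \to Y_i'$ is generically finite, of some degree $\delta_i \geq 1$.

Second, (T3) gives $\cG = \sum_i \delta_i \trop(Y_i')$. By induction, $r = \delta_1 = 1$ and $Y' = Y_1'$ has a deletion
sequence. Thus $z|_{Y_1}$ is a nonzero rational function $f$ on $Y'$. It is integral over $\cO(Y')$ and $Y'$ is smooth,
so $f$ is regular. Let $D \subset Y'$ be its zero scheme. Then
\[
  Y_1 = \{(y,z) \in Y' \times \bC^* \mid z = f(y)\} \cong Y' \setminus D,
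\]
since the middle term is an irreducible $d$-dimensional variety in which $Y_1$ is closed.

Third, the subscheme $\{sz = f(y)\}$ of $\bA^1 \times Y' \times \bC^*$ is isomorphic to $Y' \times \bC^*$ and dominates
$\bA^1$. So it is flat over $\bA^1$, and it is the $e$-degeneration of $Y_1$. Hence $\init_e Y_1 = D \times \bC^*$, and
(T1) and (T2) give $\trop(D) = \cD$. If $\cD$ is empty, then so is $D$, and the deletion sequence of $Y'$ serves for
$Y_1$. Otherwise, apply the induction hypothesis to the components of $D$, repeated according to their multiplicities.
It shows that $D$ is irreducible and generically reduced, and that $D_{\mathrm{red}}$ has a deletion sequence. A Cartier
divisor on a smooth variety has no embedded points, so $D = D_{\mathrm{red}}$. Since $f$ restricts to the character $z$
on $Y_1$, we can append $Y' \supset Y' \setminus D$ to the deletion sequence of $Y'$.
\end{proof}

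\begin{corollary} \label{cor:vars}
A quasilinear variety has a deletion sequence. It is therefore irreducible, smooth, rational, Chow-free, and linearly
stratified.
\end{corollary}

\begin{proof}
Apply the theorem to the irreducible components. The first four properties hold for any nonempty open subset of affine
space; for Chow-freeness see \cite[Propositions 1.8 and 1.9]{Ful}.
\end{proof}

\begin{remark} \label{rmk:degenerate}
In a deletion sequence, a unit on $U_a$ is a power of $f_a$ times a unit on $U_{a-1}$. So every unit on $U_\ell$ is a
constant times a character. If $\cD = \emptyset$ in case (Q3) above, it follows that $f = c\chi^u$, so that $\cF$ is the
graph of $u$ over $\cG$ and is isomorphic to $\cG$. Now the proof realizes every cycle in a construction of $\trop(Y)$
as a tropicalization. Hence all steps with $\cD = \emptyset$ in such a construction can be replaced by (Q2).
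\end{remark}

The next proof uses Hironaka's lemma \cite[Lemma III.9.12]{Har}: if a Cartier divisor on an irreducible variety is
irreducible and generically reduced, and its reduction is normal, then it is reduced. The corresponding step in
\cite{Sch} is a theorem of Cartwright \cite[Theorem 11]{Car}.

\begin{corollary} \label{cor:initial}
If $Y$ is quasilinear, then each nonempty $\init_w Y$ is a quasilinear variety.
\end{corollary}

\begin{proof}
The tropicalization of $\init_w Y$ is quasilinear by (T2) and Lemma~\ref{lem:fans}(2). By Theorem~\ref{thm:deletion},
$\init_w Y$ is irreducible and generically reduced, with smooth reduction. It is the divisor $s=0$ on the
$w$-degeneration of $Y$, which is an irreducible variety because $Y$ is. So it is reduced by Hironaka's lemma.
\end{proof}

\section{Quasilinear tropical compactifications} \label{sec:comps}

Let $Y \subset T$ be a quasilinear variety of dimension $d$. It has tropical compactifications by
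\cite[Theorem 1.2]{Tev}; we fix an arbitrary one, $i : \oY \hookrightarrow X = X(\Sigma)$. Consider the closed subscheme
\[
  W = \{(x,t) \in X \times T \mid tx \in \oY\}.
\]
The map $(x,t) \mapsto (tx,t^{-1})$ is an isomorphism $W \cong \oY \times T$, under which $m$ becomes the projection
$W \to X$. Thus we may view $m$ as a flat family of nonempty closed subschemes of $T$.

\subsection{Strata}

For $\sigma \in \Sigma$, let $x_\sigma \in O(\sigma)$ be the distinguished point. Its stabilizer is the subtorus
$T_\sigma$ corresponding to the span of $\sigma$, and $O(\sigma) = T/T_\sigma$. Let $Q_\sigma \subset T$ be the fiber of
$W$ over $x_\sigma$. It is the preimage of $Y_\sigma$ under $T \to O(\sigma)$, so a splitting
$T \cong O(\sigma) \times T_\sigma$ gives
\begin{equation} \label{eq:fiber}
  Q_\sigma \cong Y_\sigma \times T_\sigma.
\end{equation}

\begin{theorem} \label{thm:strata}
For every $\sigma \in \Sigma$, both $Q_\sigma \subset T$ and $Y_\sigma \subset O(\sigma)$ are quasilinear varieties. The
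map $m$ is smooth of relative dimension $d$.
\end{theorem}

\begin{proof}
Choose a lattice point $w$ in the relative interior of $\sigma$. Then $s \mapsto s^w$ extends to a morphism
$\bA^1 \to X$ sending $0$ to $x_\sigma$. The pullback of $W$ to $\bA^1$ is flat, so it is the $w$-degeneration of $Y$.
Hence $Q_\sigma = \init_w Y$ (as in \cite[Lemma 3.6]{HK}), and this is a quasilinear variety by
Corollary~\ref{cor:initial}. By \eqref{eq:fiber} and (T1), $Y_\sigma$ is a variety with tropicalization
$\trop(Q_\sigma)/\operatorname{span}(\sigma)$, which is quasilinear by Lemma~\ref{lem:fans}(3). Finally, $m$ is flat and
its closed fibers are translates of the smooth $d$-dimensional varieties $Q_\sigma$.
\end{proof}

\subsection{Chow groups}

For a scheme $S$ and $j \in \bZ$, let $B_j(S)$ be the middle homology of the Gersten complex
\[
  \bigoplus_{\dim V = j+2} K_2(\bC(V)) \longrightarrow \bigoplus_{\dim V = j+1} \bC(V)^*
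  \xrightarrow{\ \operatorname{div}\ } \bigoplus_{\dim V = j} \bZ,
\]
where $V$ runs over the irreducible closed subvarieties of $S$. This version of the first higher Chow group is Rost's
$A_{j+1}(S;K_*,-j)$ \cite{Ros}. A unit $g$ on a subvariety $V$ of dimension $j+1$ defines a class $\{V,g\} \in B_j(S)$,
and $\{V,gg'\} = \{V,g\} + \{V,g'\}$. The groups $B_j$ have flat pullbacks. For an irreducible variety $Q$, the pullback
along $S \times Q \to S$ takes $\{V,g\}$ to $\{V \times Q, g\}$. We need three general facts.
\begin{itemize}
  \item[(C1)] \emph{Localization} \cite[Sections 3--5]{Ros}. If $S' \subset S$ is closed with complement $U$, there is
    an exact sequence
    \[
      B_j(S) \to B_j(U) \xrightarrow{\partial} A_j(S') \to A_j(S) \to A_j(U) \to 0,
    \]
    compatible with flat pullback. Here $\partial\{V,g\}$ is the divisor of $g$ on the closure of $V$ in $S$.
  \item[(C2)] \emph{Homotopy invariance} \cite[Proposition 8.6]{Ros}. The pullbacks
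    $A_j(S) \to A_{j+d}(S \times \bA^d)$ and $B_j(S) \to B_{j+d}(S \times \bA^d)$ are bijective.
  \item[(C3)] \emph{Sections} \cite[B.7.3 and Proposition 6.5]{Ful}. A section $\varepsilon$ of a smooth morphism $q$ is
    a regular embedding, and its Gysin map satisfies $\varepsilon^* q^* = \mathrm{id}$ on Chow groups.
\end{itemize}

\begin{lemma} \label{lem:product}
Let $S$ be a scheme, $Q$ a nonempty open subset of $\bA^d$, and $q : S \times Q \to S$ the projection.
\begin{enumerate}
  \item The pullback $q^* : A_j(S) \to A_{j+d}(S \times Q)$ is bijective.
  \item If $Q$ is a closed subvariety of $T$ with a deletion sequence, then $B_{j+d}(S \times Q)$ is generated by
    $q^*B_j(S)$ and the classes $\{V \times Q, \chi^u\}$, for $u \in M$ and $V \subset S$ irreducible and closed of
    dimension $j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Surjectivity follows from (C1) and (C2). A point of $Q$ gives a section of $q$, so injectivity follows from (C3).

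(2) We show by induction on $a$ that $B_{j+d}(S \times U_a)$ is generated by pullbacks from $S$ and the classes
$\{V \times U_a, f_b\}$ with $b \leq a$. For $a=0$ this is (C2). For $a>0$, consider the exact sequence
\[
  B_{j+d}(S \times U_{a-1}) \to B_{j+d}(S \times U_a) \xrightarrow{\partial} A_{j+d}(S \times D_a).
\]
By (1) applied to $D_a$, the last group is generated by the classes $[V \times D_a]$ with $\dim V = j+1$. Since
$[V \times D_a] = \partial\{V \times U_a, f_a\}$, the induction step follows. Now take $a = \ell$, and recall that each
$f_b|_Q$ is a character.
\end{proof}

For a morphism $Z \to X$, put $W_Z = Z \times_X W \subset Z \times T$. We write $m$ also for the projection $W_Z \to Z$.

\begin{theorem} \label{thm:groups}
For every morphism $Z \to X$ and every $j \in \bZ$, the pullback $m^* : A_j(Z) \to A_{j+d}(W_Z)$ is bijective.
\end{theorem}

\begin{proof}
We use induction on the number of orbits meeting the image of $Z$, the case $Z = \emptyset$ being trivial. Replacing $Z$
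by its reduction changes neither Chow group, so assume that $Z$ is reduced. Among these orbits choose one, $O(\sigma)$,
of largest dimension. It is disjoint from the closures of the others, so its preimage $U \subset Z$ is open. With
$Z' = Z \setminus U$, (C1) gives a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
  B_j(U) \ar[r,"\partial"] \ar[d] & A_j(Z') \ar[r] \ar[d] & A_j(Z) \ar[r] \ar[d] & A_j(U) \ar[r] \ar[d] & 0 \\
  B_{j+d}(W_U) \ar[r,"\partial"] & A_{j+d}(W_{Z'}) \ar[r] & A_{j+d}(W_Z) \ar[r] & A_{j+d}(W_U) \ar[r] & 0.
\end{tikzcd}
\]
The second vertical arrow is bijective by induction.

As $T \to O(\sigma)$ splits, the map $U \to O(\sigma)$ has the form $z \mapsto \gamma(z) x_\sigma$ for a morphism
$\gamma : U \to T$. This gives an isomorphism over $U$,
\[
  W_U \xrightarrow{\sim} U \times Q_\sigma, \qquad (z,t) \mapsto (z, t\gamma(z)).
\]
The variety $Q_\sigma$ has a deletion sequence by Theorem~\ref{thm:strata} and Corollary~\ref{cor:vars}. So by
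Lemma~\ref{lem:product} the fourth vertical arrow is bijective, and $B_{j+d}(W_U)$ is generated by $m^*B_j(U)$ and the
classes
\[
  \{W_V, \chi^u(t\gamma(z))\} = \{W_V, \chi^u(t)\} + m^*\{V, \chi^u \circ \gamma\}.
\]
But $\chi^u(t)$ is a unit on all of $W_Z \subset Z \times T$, so $\partial\{W_V,\chi^u(t)\} = 0$. Therefore $m^*$ maps
the image of the upper $\partial$ onto the image of the lower one. Replace the first column by these images and apply
the five lemma.
\end{proof}

\begin{remark}
For $Z = X$, the theorem and Lemma~\ref{lem:product}(1) give an isomorphism $A_{j+n-d}(X) \cong A_j(\oY)$. In \cite{Sch}
this map is shown to be surjective, and to become bijective after applying $\Hom(-,\bZ)$.
\end{remark}

\subsection{Chow and cohomology rings}

Recall from \cite[Chapter 17]{Ful} that a class $c \in A^k(S)$ is a collection of homomorphisms
$c \cap - : A_j(Z) \to A_{j-k}(Z)$, for all $j$ and all $Z \to S$, commuting with proper pushforwards, flat pullbacks,
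and refined Gysin maps of regular embeddings. Its pullback along $P \to S$ is obtained by regarding schemes over $P$ as
schemes over $S$. The following formal argument is the one commonly used for vector bundles.

\begin{lemma} \label{lem:formal}
Let $q : P \to S$ be smooth of constant relative dimension. Suppose that for every $Z \to S$, the flat pullback
$q_Z^* : A_*(Z) \to A_*(Z \times_S P)$ is bijective. Then $q^* : A^k(S) \to A^k(P)$ is bijective for all $k$.
\end{lemma}

\begin{proof}
Given $c \in A^k(P)$, a morphism $Z \to S$, and $\alpha \in A_*(Z)$, set
\[
  \rho(c) \cap \alpha = (q_Z^*)^{-1}(c \cap q_Z^*\alpha).
\]
The maps $q_Z^*$ commute with proper pushforwards, flat pullbacks, and refined Gysin maps
\cite[Proposition 1.7 and Theorem 6.2(b)]{Ful}. Hence so do their inverses, and $\rho(c)$ is a class in $A^k(S)$. Since
classes in $A^k(S)$ commute with $q_Z^*$, we have $\rho \circ q^* = \mathrm{id}$.

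Conversely, let $Z \to P$ be a morphism. Its graph $\varepsilon : Z \to Z \times_S P$ is a section of $q_Z$, so
$(q_Z^*)^{-1} = \varepsilon^*$ by (C3). As $\varepsilon$ is a morphism over $P$, the class $c$ commutes with
$\varepsilon^*$, and
\[
  \rho(c) \cap \alpha = \varepsilon^*(c \cap q_Z^*\alpha) = c \cap \varepsilon^* q_Z^* \alpha = c \cap \alpha.
\]
Thus $q^* \circ \rho = \mathrm{id}$.
\end{proof}

\begin{theorem} \label{thm:rings}
The pullback $i^* : A^*(X) \to A^*(\oY)$ is an isomorphism of graded rings. If $X$ is nonsingular, then $\oY$ is
nonsingular and the cycle class map $A^*(\oY) \to H^*(\oY,\bZ)$ is an isomorphism.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:formal} applies to $m : \oY \times T \to X$ by Theorems~\ref{thm:strata} and~\ref{thm:groups}. It applies
to the projection $q : \oY \times T \to \oY$ by Lemma~\ref{lem:product}(1). Let $\iota : \oY \to \oY \times T$ be the
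map $y \mapsto (y,1)$. Then $q\iota = \mathrm{id}$ and $m\iota = i$, so the ring homomorphism
\[
  i^* = \iota^* m^* = (q^*)^{-1} m^*
\]
is bijective.

If $X$ is nonsingular, then so is $\oY \times T$, because $m$ is smooth; hence so is $\oY$. We finish with the diagonal
argument of Ellingsrud and Str{\o}mme \cite{ES}. The strata $Y_\sigma \times Y_\tau$ of $\oY \times \oY$ are open
subsets of affine spaces, hence Chow-free. Removing them one at a time and using (C1), we see that their closures
generate $A_*(\oY \times \oY)$. In particular, the class of the diagonal has the form $\sum_a \alpha_a \times \beta_a$
with $\alpha_a,\beta_a \in A^*(\oY)$. The diagonal acts as the identity correspondence on the smooth proper variety
$\oY$, so
\[
  \xi = \sum_a \Bigl( \int_{\oY} \xi \cdot \alpha_a \Bigr) \beta_a
\]
for every $\xi$ in $A^*(\oY)$, and likewise for every $\xi$ in $H^*(\oY,\bZ)$. In cohomology, this identity shows that
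the cycle class map is surjective. In the Chow ring it shows that the map is injective, since the integers
$\int_{\oY} \xi \cdot \alpha_a$ depend only on the cohomology class of $\xi$.
\end{proof}

\end{document}
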